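\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[Double cycles in 4-edge-connected graphs]{A short proof that large 4-edge-connected graphs immerse long double cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ding and Qualls proved Barnes's conjecture that every sufficiently large $4$-edge-connected graph contains the double cycle $C_{2,r}$ as an immersion. Their proof uses the grid immersion theorem, lean tree-decompositions and ring-decompositions. We give a short proof from Menger's theorem and elementary counting of cuts. It shows that $2^{2^{O(r^2)}}$ vertices suffice.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and may have parallel edges and loops. A graph $G$ contains a loopless graph $H$ as a (weak) \emph{immersion} if the vertices of $H$ can be represented by distinct vertices of $G$, and the edges of $H$ by edge-disjoint paths joining the corresponding vertices. The \emph{double cycle} $C_{2,r}$ is the cycle of length $r$ with every edge doubled.

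Barnes \cite{Barnes} determined the unavoidable immersions of large $3$-edge-connected graphs and conjectured the following result, which is the main theorem of Ding and Qualls \cite{DQ} (see also \cite{Qualls}).

\begin{theorem}[Ding and Qualls]\label{thm:DQ}
For every $r\ge4$, every sufficiently large $4$-edge-connected graph contains $C_{2,r}$ as an immersion.
\end{theorem}

To our knowledge, theirs is the only previous proof. It first bounds the degrees by Mader's splitting theorem \cite{Mader78}. For large tree-width, it applies the grid immersion theorem of Chudnovsky, Dvo\v{r}\'ak, Klimo\v{s}ov\'a and Seymour \cite{CDKS}, which rests on the Robertson--Seymour grid theorem. For bounded tree-width, it turns a lean tree-decomposition \cite{OOT} into a connected ring-decomposition, and then finds the double cycle by a case analysis of the paths around the ring.

\subsection*{What is new}
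We prove Theorem~\ref{thm:DQ} without tree-width, grids or either kind of decomposition, and we obtain an explicit bound. The only results we assume are Menger's theorem, Euler's theorem on closed trails, and the Erd\H{o}s--Szekeres theorem on monotone subsequences. We prove the theorem in the following form.

\begin{theorem}\label{thm:trails}
Let $m\ge1$ and $M=10^{4m}$. Every $4$-edge-connected graph with at least $10^{3M}$ vertices has two edge-disjoint closed trails with at least $m$ common vertices.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:DQ} from Theorem~\ref{thm:trails}]
Take $m=(r-1)^2+1$. On each trail choose a starting point, and mark one visit to each common vertex. This gives two linear orders of the common vertices. By the Erd\H{o}s--Szekeres theorem, some $r$ of these vertices appear in the same order or in opposite orders. Cut both trails at the marked visits to these $r$ vertices. Each of the $2r$ pieces contains a path between its ends, and these paths form an immersion of $C_{2,r}$.
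\end{proof}

To prove Theorem~\ref{thm:trails}, we join two distant vertices by four edge-disjoint paths, each with a $2$-edge-connected complement (Lemma~\ref{lem:paths}). Two of these paths form one closed trail. The main new step, Lemma~\ref{lem:trail}, supplies the other: in a suitably reduced graph, a longest closed trail must pass through many vertices of a prescribed set. Both lemmas come from a single reduction (Lemma~\ref{lem:reduce}).

\subsection*{Sources of ideas}
Inequality \eqref{eq:three} and its use for splitting off edges are classical; see Lov\'asz \cite[\S6]{Lovasz}. Lemma~\ref{lem:degree} is a weak form of the degree reduction that \cite{DQ} derives from Mader's theorem. Lemma~\ref{lem:reduce} adapts Lov\'asz's splitting argument and the standard proof that a minimally $k$-edge-connected graph has a vertex of degree $k$. Lemma~\ref{lem:paths} is close to theorems of Okamura \cite{Ok84,Ok88} and Mader \cite{Mader85} on removable paths. Leaves of the tree of $2$-edge-connected components, which we use in Section~\ref{sec:main}, are also used in \cite{DQ}. We prove everything that we need from these sources.

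\section{Cuts and lifting}

For $X\subseteq V(G)$, the \emph{cut} $\delta(X)$ is the set of edges with exactly one end in $X$, and $d(X)=d_G(X)=|\delta(X)|$. The \emph{degree} of $v$ is $d(\{v\})$, so loops are not counted. A graph is \emph{$k$-edge-connected} if $d(X)\ge k$ for every nonempty proper subset $X$ of its vertices. We identify closed trails with connected subgraphs in which all degrees are even; a single vertex is allowed. Since $1+10+\dots+10^{\rho-1}<10^\rho$, we have the following.
\begin{itemize}
\item[$(*)$] A connected graph with maximum degree at most $10$ and at least $10^\rho$ vertices has two vertices at distance at least $\rho$.
\end{itemize}

We use submodularity, $d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y)$, and one other inequality. The \emph{corners} of three vertex sets $X_1,X_2,X_3$ are the four disjoint sets
\[
A_0=X_1\cap X_2\cap X_3,\qquad A_i=X_i\setminus\bigcup_{j\ne i}X_j\quad(i=1,2,3).
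\]
They satisfy
\begin{equation}\label{eq:three}
d(A_0)+d(A_1)+d(A_2)+d(A_3)\le d(X_1)+d(X_2)+d(X_3).
\end{equation}
Indeed, an edge leaving a corner lies in some $\delta(X_i)$, and an edge joining two different corners lies in two of these cuts.

To \emph{lift} two non-loop edges $va,vb$ is to replace them by an edge $ab$, which is a loop if $a=b$. Suppose $G'$ is obtained from $G$ by liftings and deletions. Then edge-disjoint closed trails of $G'$ give edge-disjoint closed trails of $G$, and each trail keeps all its vertices. So it is always enough to find our trails in $G'$.

\begin{lemma}\label{lem:degree}
Every $4$-edge-connected graph can be turned by liftings into a $4$-edge-connected graph on the same vertex set with maximum degree at most $10$.
\end{lemma}

\begin{proof}
Lift pairs of edges for as long as $4$-edge-connectivity can be preserved. Suppose some vertex $v$ still has degree greater than $10$, and fix a non-loop edge $va$. For $X\not\ni v$, lifting $va,vb$ lowers $d(X)$ by $2$ if $a,b\in X$, and leaves it unchanged otherwise. Since no such lifting is allowed, the neighbours of $v$ are covered by sets $X$ with $a\in X$, $v\notin X$ and $d(X)\le5$.

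Take a minimal such cover. Each member receives at most five edges from $v$, so the cover has three distinct members $X_1,X_2,X_3$. Their corners are nonempty: $A_0$ contains $a$, and the others are nonempty by minimality. No corner contains $v$. Now \eqref{eq:three} gives $16\le15$, a contradiction.
\end{proof}

Fix $k\in\{2,4\}$ and a nonempty set $S\subseteq V(G)$. A set $X$, or its cut, \emph{separates} $S$ if both $S\cap X$ and $S\setminus X$ are nonempty. Put
\[
f(X)=\begin{cases}k&\text{if $X$ separates $S$,}\\ 4&\text{otherwise.}\end{cases}
\]
Call $G$ \emph{$(k,S)$-connected} if $d(X)\ge f(X)$ for every nonempty proper subset $X$ of $V(G)$. Equivalently, $G$ is $k$-edge-connected and $d(X)\ge4$ for every nonempty $X$ disjoint from $S$.

To \emph{split off} a vertex of degree $4$ with no loops is to arrange its edges in two pairs, lift both pairs, and delete the vertex. A $(k,S)$-connected graph is \emph{reduced} if no $(k,S)$-connected graph arises from it by deleting an edge or by splitting off a vertex outside $S$.

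\begin{lemma}\label{lem:reduce}
In a reduced $(k,S)$-connected graph $G$, every vertex outside $S$ has degree at least $5$, and every edge lies in a cut of size $k$ that separates $S$.
\end{lemma}

\begin{proof}
No edge can be deleted, so every edge lies in a cut $\delta(Y)$ with $d(Y)=f(Y)$. In particular, there are no loops. Both assertions will follow if no set $X$ disjoint from $S$ has $d(X)=4$. Suppose there is such a set, and choose $X$ minimal.

Suppose an edge has both ends in $X$, and take a set $Y$ for this edge as above. By complementing, we may assume $S\not\subseteq Y$. Then $X\cup Y\ne V(G)$, so $d(X\cup Y)\ge f(X\cup Y)=f(Y)=d(Y)$. Submodularity gives $d(X\cap Y)\le4$. This contradicts minimality, because $X\cap Y$ contains exactly one end of the edge. Hence $X$ spans no edge. Its vertices have degree at least $4$, so $X$ is a single vertex $v$ of degree $4$.

Let the edges at $v$ be $va_0,va_1,va_2,va_3$, and write $d'$ for $d_{G-v}$. For $i=1,2,3$, obtain $G_i$ by splitting off $v$ with $va_0$ paired with $va_i$. As $G$ is reduced, there is a proper subset $X_i$ of $V(G-v)$ with $d_{G_i}(X_i)<f(X_i)$ and, after complementing if necessary, with $a_0\in X_i$. If $t$ edges join $v$ to $X_i$, then
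\[
d_{G_i}(X_i)<f(X_i)\le\min\{d_G(X_i),\,d_G(X_i\cup\{v\})\}=d'(X_i)+\min\{t,4-t\}.
\]
So fewer than $\min\{t,4-t\}$ of the two new edges leave $X_i$. The number that leave has the parity of $t$, so $t=2$ and neither new edge leaves. Thus $X_i$ contains $a_0$ and $a_i$ but neither of the other two $a_j$, and $d'(X_i)\le f(X_i)-1$.

It follows that the corners of $X_1,X_2,X_3$ satisfy $a_j\in A_j$ for each $j$. Hence $d'(A_j)=d_G(A_j)-1\ge f(A_j)-1$. Applying \eqref{eq:three} in $G-v$, we get
\begin{equation}\label{eq:f}
\sum_{j=0}^3 f(A_j)\le 1+\sum_{i=1}^3 f(X_i).
\end{equation}
Suppose exactly $p$ of the sets $X_i$ do not separate $S$. The right side of \eqref{eq:f} is then $1+3k+p(4-k)$. For each of these $p$ sets, either the two corners inside it or the two corners outside it are disjoint from $S$. This gives $p\le3$ different pairs of corners, so at least $p$ corners are disjoint from $S$. The left side of \eqref{eq:f} is therefore at least $4k+p(4-k)$. Hence $k\le1$, a contradiction.
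\end{proof}

\section{Two applications of the reduction}

\begin{lemma}\label{lem:paths}
Any two distinct vertices $x,y$ of a $4$-edge-connected graph $G$ are joined by edge-disjoint paths $Q_1,Q_2,Q_3,Q_4$ such that $G-E(Q_i)$ is $2$-edge-connected for each $i$.
\end{lemma}

\begin{proof}
We use induction on the number of edges, with $k=4$ and $S=\{x,y\}$.

If $G$ is reduced, take any four edge-disjoint $x$--$y$ paths. By Lemma~\ref{lem:reduce}, every edge lies in a cut of size $4$ separating $x$ from $y$, and hence on one of the paths. Every vertex has degree at least $4$, so it lies on at least two of the paths. Thus $G-E(Q_i)$ is the union of the other three paths, which is $2$-edge-connected.

If some $G-e$ is $4$-edge-connected, the paths given by induction for $G-e$ also work in $G$.

Otherwise, splitting off some $v\notin\{x,y\}$ gives a $4$-edge-connected graph $G'$. Take paths $Q_1',\dots,Q_4'$ for $G'$ by induction. Restoring $v$ turns them into edge-disjoint $x$--$y$ trails of $G$.
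\begin{itemize}
\item If $Q_i'$ uses at most one of the two new edges, its trail is a path $Q_i$. Then $G-E(Q_i)$ arises from $G'-E(Q_i')$ by subdividing one edge, or by subdividing two edges and identifying the two new vertices.
\item If $Q_i'$ uses both new edges, its trail visits $v$ twice. Remove the cycle between these visits to get a path $Q_i$. Then $G-E(Q_i)$ is the union of $G'-E(Q_i')$ and this cycle, which contains $v$ and a vertex of $G'$.
\end{itemize}
In both cases $G-E(Q_i)$ is $2$-edge-connected.
\end{proof}

\begin{lemma}\label{lem:trail}
Let $q\ge1$, and let $H$ be a $(2,S)$-connected graph with maximum degree at most $10$ and $|S|\ge10^{2q}$. Then some closed trail of $H$ contains at least $q$ vertices of $S$.
\end{lemma}

\begin{proof}
Deleting edges and splitting off vertices do not increase degrees, so we may assume that $H$ is reduced. Let $D$ be a longest closed trail, and let $\ell$ be its length. By $(*)$, some two vertices are at distance at least $2q$. Two edge-disjoint paths between them form a closed trail, so $\ell\ge4q$. Let $c$ be the number of components of $H-E(D)$, including isolated vertices. Each component contains a vertex of $D$, since $H$ is connected.

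\smallskip
\emph{First, $c>\ell/2$.} By Lemma~\ref{lem:reduce}, each edge of $D$ lies in a cut of size $2$. Both edges of this cut are in $D$, since $D$ crosses every cut an even number of times. Delete the edges of $D$ from $H$ in rounds: in each round, choose a remaining edge of $D$ and delete what remains of its cut. Each round deletes at most two edges and increases the number of components. Hence $c\ge1+\ell/2$.

\smallskip
\emph{Second, if a component $K$ of $H-E(D)$ contains a vertex $v\in V(D)\setminus S$, then $D$ makes at least three visits to vertices of $K$.} No cycle of $K$ passes through $v$, since it could be added to $D$. So the edges of $K$ at $v$ lead to distinct components of $K-v$. Each of these components contains a vertex of $D$, since otherwise the edge leading to it would be a bridge of $H$. By Lemma~\ref{lem:reduce}, $v$ has degree at least $5$. So if $D$ visits $v$ exactly $s$ times, it makes at least $s+\max\{0,5-2s\}\ge3$ visits to vertices of $K$.

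\smallskip
Let $c_0$ be the number of components that contain a vertex of $V(D)\cap S$. The trail $D$ makes $\ell$ visits in total, so $\ell\ge c_0+3(c-c_0)$. Therefore
\[
|V(D)\cap S|\ \ge\ c_0\ \ge\ \frac{3c-\ell}{2}\ >\ \frac{\ell}{4}\ \ge\ q. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:trails}}\label{sec:main}

The \emph{$2$-edge-connected components} of a graph are the components left after deleting all its bridges (cut-edges). They are its maximal $2$-edge-connected subgraphs, single vertices allowed. Contracting each of them gives a forest whose edges are the bridges.

Let $G$ be $4$-edge-connected with at least $10^{3M}$ vertices. By Lemma~\ref{lem:degree}, we may assume that $G$ has maximum degree at most $10$. By $(*)$, there are vertices $x,y$ at distance at least $3M$. Take $x$--$y$ paths $Q_1,\dots,Q_4$ as in Lemma~\ref{lem:paths}. The union of any two of them is a closed trail.

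For $j\in\{2,3,4\}$, let $T_j$ be the union of the two paths other than $Q_1$ and $Q_j$. Let $B_j$ be the $2$-edge-connected component of $G-E(Q_1\cup Q_j)$ that contains $T_j$. We claim that
\[
V(G)=V(B_2)\cup V(B_3)\cup V(B_4).
\]
This is clear for the vertices of $Q_2\cup Q_3\cup Q_4$. For any other vertex $v$, take two edge-disjoint paths from $v$ to $x$ in $G-E(Q_1)$, and stop each at its first vertex in $Q_2\cup Q_3\cup Q_4$. Some $T_j$ contains both stopping points. The two shortened paths form a trail through $v$ with both ends on $T_j$, and this trail uses no edge of any $Q_i$. Its union with $T_j$ is $2$-edge-connected, so $v\in V(B_j)$. This proves the claim.

Since $Q_1$ has at least $3M$ vertices, we may assume that $B=B_2$ contains at least $M$ of them. Put $F=G-E(Q_1\cup Q_2)$, and let $Z$ be the set of vertices of $B$ that are incident with a bridge of $F$.

\medskip
\noindent\textbf{Case 1: $|Z|<m$.}
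Let $S=Z\cup\bigl(V(B)\cap V(Q_1\cup Q_2)\bigr)$, so that $|S|\ge M=10^{4m}$. Every edge of $G$ incident with a vertex of $V(B)\setminus S$ belongs to $B$. Hence $d_B(X)=d_G(X)\ge4$ for every nonempty $X\subseteq V(B)\setminus S$, and $B$ is $(2,S)$-connected. By Lemma~\ref{lem:trail}, some closed trail $D$ of $B$ contains at least $2m$ vertices of $S$. Fewer than $m$ of them lie in $Z$. So $D$ and $Q_1\cup Q_2$ are edge-disjoint closed trails with at least $m$ common vertices.

\medskip
\noindent\textbf{Case 2: $|Z|\ge m$.}
In the forest of $2$-edge-connected components of $F$, the node $B$ has degree at least $m$. So this forest has $m$ leaves $L_1,\dots,L_m$ other than $B$. Exactly one edge of $F$ leaves $L_i$. Since $G-E(Q_2)$ is $2$-edge-connected, an edge of $Q_1$ also leaves $L_i$, so $L_i$ contains a vertex $u_i$ of $Q_1$. Likewise, $L_i$ contains a vertex $w_i$ of $Q_2$.

By Menger's theorem, $L_i$ has a closed trail $D_i$ through $u_i$ and $w_i$ (a single vertex if $u_i=w_i$). The trails $D_i$ are pairwise disjoint, lie in $F$, and avoid $Q_3\cup Q_4\subseteq B$. Hence
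\[
Q_1\cup Q_3\cup D_1\cup\dots\cup D_m\qquad\text{and}\qquad Q_2\cup Q_4
\]
are edge-disjoint closed trails, and both contain $w_1,\dots,w_m$. \qed

\end{document}
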